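\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tm}{{\mathsf m}}
\newcommand{\ttr}{{\mathsf t}}
\newcommand{\ta}{{\mathsf a}}
\newcommand{\td}{{\mathsf d}}
\newcommand{\tf}{{\mathsf f}}
\newcommand{\ee}{{\mathbf e}}

\begin{document}

\title[Classes of holomorphic flags]{Independence of the characteristic
classes of flags of holomorphic foliations}
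\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\sF_1\supset\ldots\supset\sF_k$ be holomorphic foliations whose
successive normal bundles are trivialized. Feigin's construction attaches
to them characteristic classes, indexed by the cohomology of the Lie
algebra of formal vector fields preserving a flag, which was computed by
Khoroshkin. We prove that for any prescribed codimensions there is a flag
on which all these classes are linearly independent. One may add reductive
principal bundles with integrable connections relative to the $\sF_p$. In
particular, Bott's vanishing theorem gives all the universal relations
among the complex Chern classes of a flag. The examples come from a finite
diagram of solvable groups acting on affine space.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a complex manifold, and let
$T_X=\sF_0\supset\sF_1\supset\ldots\supset\sF_k$ be holomorphic foliations
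of codimensions $m_1<\ldots<m_k=n$. The bundle
$$N_p=\sF_{p-1}/\sF_p$$
has a connection relative to $\sF_p$. By Bott's argument, a polynomial of
weight $>m_p$ in the Chern forms of $N_1,\ldots,N_p$ therefore vanishes
for a suitable choice of connections. When the $N_p$ are trivialized, this
vanishing produces secondary classes. They were introduced by B.~Feigin
(\cite{Fe}, see also \cite{CM}), extending the theory of Bott and
Haefliger for one foliation (\cite{BH}). A.~Khoroshkin (\cite{Kh}) proved
that they account for the whole cohomology of the Lie algebra of formal
vector fields which preserve the flag. There remains the question, familiar
from the case of one foliation (see \cite{H2}), whether the classes so
computed are nonzero on actual flags. We show in this note that for
holomorphic flags they are all linearly independent. The precise statement
is theorem \ref{main}.

For one holomorphic foliation, independent classes were obtained from the
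residues of Baum and Bott (\cite{BB}), and Hurder found independent
families of rigid classes (\cite{H1}; see \cite{H3} for real foliations).
For $k\ge2$ the examples we know in the literature come from products and
homogeneous spaces. The problem for flags cannot be reduced to the case
$k=1$ by taking products. On a product the Chern forms of $N_p$ vanish in
weight greater than the rank of $N_p$, whereas one has to keep them alive
up to weight $m_p$. For a complete flag, products see a quotient of
dimension at most $2^n$, while the number of classes grows like
$8^nn^{-3/2}$.

We first reduce the problem to line bundles. We then construct a space on
which each transverse coordinate plays one of two roles. Either it is the
fiber coordinate of a line bundle, or it is a parameter along which other
line bundles are curved, as in Lusztig's family of flat bundles on a torus
(\cite{Lu}). The different distributions of roles are glued together by a
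diagram of solvable groups. Unwanted cohomology is removed with dilations,
a device which goes back at least to C.~Roger and is used for real analytic
foliations in \cite{KMM}. What is left is computed by the Borel--Weil--Bott
theorem, and assembled stratum by stratum, as for the face rings of
\cite{DJ}. Haefliger's graph construction (\cite{Ha}) turns the space into
a complex manifold, which is not compact.

At the end we spell out the case of complete flags, and say what the method
does and does not give for real foliations.

\section{Truncated Weil algebras}
Fix integers $0=m_0<m_1<\ldots<m_k=n$. A {\it flag} on a complex manifold
$X$ will mean a chain of integrable holomorphic subbundles
$T_X=\sF_0\supset\ldots\supset\sF_k$, with $\sF_p$ of codimension $m_p$.
Locally there is a holomorphic submersion $(z_1,\ldots,z_n)$ to $\C^n$ such
that $\sF_p$ is defined by $dz_1=\ldots=dz_{m_p}=0$. Let $\sA^\bullet$ be
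the sheaf of complex valued $C^\infty$ forms, and
$\sJ_p\subset\sA^\bullet$ the differential ideal generated by
$dz_1,\ldots,dz_{m_p}$. One has
\begin{gather}\label{bott}
\sJ_1\subset\ldots\subset\sJ_k,\qquad \sJ_p^{\,m_p+1}=0.
\end{gather}

\begin{defn}
A bundle of level $p$ is a holomorphic vector bundle or principal bundle
with an atlas of trivializations whose transition functions are locally
constant on the leaves of $\sF_p$. A $C^\infty$ connection on it is adapted
if its connection forms in these trivializations have coefficients in
$\sJ_p$.
\end{defn}

Such an atlas amounts to an integrable holomorphic connection relative to
$\sF_p$. Adapted connections exist, by a partition of unity, and their
curvature has coefficients in $\sJ_p$. The bundle $N_p$ has level $p$, its
transition matrices being the $p$-th diagonal blocks of the Jacobians of
the changes of coordinates $z$.

Fix connected complex reductive groups $H_1,\ldots,H_k$, possibly trivial,
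and put
$$G_p=GL(m_p-m_{p-1})\times H_p,\qquad G=G_1\times\ldots\times G_k.$$
Suppose given, for each $p$, an $H_p$-bundle $P_p$ of level $p$. Together
with the frame bundles of the $N_p$, these form a $G$-bundle on $X$. The
algebra $S$ of invariant polynomials on the Lie algebra of $G$ is the tensor
product of the corresponding algebras $S_p$ for the $G_p$. It is therefore
graded by multidegrees $(d_1,\ldots,d_k)$. Let $I\subset S$ be the sum of
the components such that
\begin{gather}\label{trunc}
d_1+\ldots+d_p>m_p\quad\text{for some }p.
\end{gather}
By \eqref{bott}, the Chern--Weil homomorphism of adapted connections
factors through $S/I$. Choose free homogeneous generators $c_\alpha$ of $S$,
each lying in one $S_p$.

\begin{defn}
The truncated Weil algebra is the differential graded algebra
$$W=\wedge(h_\alpha)\otimes S/I,\qquad dh_\alpha=c_\alpha,\quad dc_\alpha=0,$$
where a polynomial of degree $i$ is placed in degree $2i$. Given a
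trivialization of the $G$-bundle, we send $c_\alpha$ to its Chern--Weil
form and $h_\alpha$ to its Chern--Simons form in the trivialization. This
defines the characteristic homomorphism
$$\Delta_X:H^*(W)\to H^*(X,\C).$$
\end{defn}

Adapted connections form an affine space, so $\Delta_X$ does not depend on
their choice.

\begin{remark}\label{lie}
Suppose the $H_p$ are trivial. By \cite{Kh}, $S/I$ is the cohomology of the
Lie algebra of formal vector fields preserving the flag, relative to the Lie
algebra of $G$, and $H^*(W)$ is its absolute continuous cohomology. Thus
$H^*(W)$ is the full space of Feigin's classes. We will not use this in the
proofs.
\end{remark}

\begin{thm}\label{main}
For all $m_1<\ldots<m_k$ and all $H_1,\ldots,H_k$, there exist a complex
manifold $M$ with a flag, $H_p$-bundles $P_p$ of level $p$, and holomorphic
trivializations of the $N_p$ and $P_p$, such that
$$\Delta_M:H^*(W)\to H^*(M,\C)$$
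is injective.
\end{thm}

\section{Reduction to line bundles}
Choose maximal tori in the $G_p$, diagonal in the factors $GL$. Take a basis
$(y_j)_{j\in J}$ of the characters of their product as follows. The set $J$
is an initial segment of the positive integers, $y_1,\ldots,y_n$ are the
diagonal entries in their natural order, and the remaining $y_j$ consist of
bases for the tori of the $H_p$. Write $\ell(j)=p$ if $y_j$ belongs to
$G_p$. Thus for $i\le n$ one has $\ell(i)\le p$ if and only if $i\le m_p$.
For a vector of nonnegative integers $a=(a_j)_{j\in J}$, put
$$y^a=\prod_j y_j^{a_j},\qquad |a|_p=\sum_{\ell(j)\le p}a_j .$$

\begin{defn}
Let $\tilde I\subset\C[y]$ be the span of the $y^a$ such that $|a|_p>m_p$
for some $p$. We define
$$R=\Big(\C[y]/\tilde I\otimes\wedge(x_1,\ldots,x_n)\Big)\Big/
(x_1y_1,\ldots,x_ny_n),$$
with $\deg y_j=2$, $\deg x_j=1$, and zero differential.
\end{defn}

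The algebra $R$ is finite dimensional. It has a basis consisting of the
monomials
\begin{gather}\label{basis}
y^ax_D,\qquad y^a\notin\tilde I,\quad D\subset\{1,\ldots,n\},\quad
a_j=0\text{ for }j\in D,
\end{gather}
where $x_D=\prod_{j\in D}x_j$. The next statement is proved in sections
\ref{groups} and \ref{manifold}.

\begin{thm}\label{split}
There exist a complex manifold $Y$ with a flag, line bundles $L_j$ of level
$\ell(j)$ with adapted connections $\nabla_j$, for $j\in J$, and closed
$1$-forms $\kappa_1,\ldots,\kappa_n$, with the following properties.
\begin{itemize}
\item[a)] As a $C^\infty$ bundle, $N_p$ is the sum of the $L_j$ with
$m_{p-1}<j\le m_p$.
\item[b)] One has $\kappa_j\wedge c_1(L_j,\nabla_j)=0$ for $j\le n$, and the
homomorphism
$$R\to\sA^\bullet(Y),\qquad y_j\mapsto c_1(L_j,\nabla_j),\quad
x_j\mapsto\kappa_j,$$
is a quasi-isomorphism.
\end{itemize}
\end{thm}

\begin{prop}\label{reduce}
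Theorem \ref{split} implies theorem \ref{main}.
\end{prop}
\begin{proof}
Let $P_p$ be the $H_p$-bundle induced from the torus bundle given by the
$L_j$ with $j>n$ and $\ell(j)=p$. Let $M\to Y$ be the total space of the
$G$-bundle formed by the $P_p$ and the frames of the $N_p$. We pull back the
flag and the bundles to $M$, where the bundles have tautological holomorphic
trivializations.

For any connection $\nabla$ on $M\to Y$, write $C(\nabla)$ for the algebra
$\wedge(h_\alpha)\otimes\sA^\bullet(Y)$ with $dh_\alpha=c_\alpha(\nabla)$.
By Chevalley's theorem (\cite{GHV}, chapter IX), the Chern--Simons forms
define a quasi-isomorphism $C(\nabla)\to\sA^\bullet(M)$. So we have to show
that, for $\nabla$ adapted, the map $W\to C(\nabla)$ is injective on
cohomology.

Filter both algebras by the number of factors $h_\alpha$. The filtration is
finite. The spectral sequence of $W$ has $E_2=E_\infty=H^*(W)$. By a) and b),
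the spectral sequence of $C(\nabla)$ has
\begin{gather}\label{e2}
E_2=H^*(\wedge(h_\alpha)\otimes R),\qquad dh_\alpha=c_\alpha(y),
\end{gather}
and the map on $E_2$ is induced by restriction to the torus,
$S/I\to R$. The latter has an $S$-linear retraction: set the $x_j$ equal to
zero and average over the Weyl group. Indeed $S$ is the ring of invariants in
$\C[y]$, the average preserves multidegrees, and $I$ and $\tilde I$ are both
defined by \eqref{trunc}. Hence the map on $E_2$ is injective.

It remains to see that \eqref{e2} degenerates. By a), the $\nabla_j$ induce a
connection $\nabla'$ on $M\to Y$, which need not be adapted. Its Chern--Weil
forms are the images of the $c_\alpha(y)\in R$. Thus b) gives a
quasi-isomorphism $\wedge(h_\alpha)\otimes R\to C(\nabla')$. Consequently
$H^*(M,\C)$ has the same finite dimension as \eqref{e2}, and $E_2=E_\infty$.
The map is then injective on $E_\infty$, and so on cohomology.
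\end{proof}

The retraction also gives the sharpness of Bott's theorem for flags.

\begin{cor}
For the flag and the bundles $P_p$ on $Y$, the kernel of the Chern--Weil
homomorphism $S\to H^*(Y,\C)$ is exactly $I$.
\end{cor}

\section{Construction via solvable groups}\label{groups}
Write $\ee(z)=\exp(2\pi\sqrt{-1}\,z)$. Let $\sT$ be the partially ordered set
with five elements
$$\tm\longleftarrow\ttr\longrightarrow\ta\longleftarrow\td\longrightarrow\tf,$$
each arrow pointing to the larger element. The letters stand for
multiplication, translation, affine, dilation and free. A {\it state} is a
family $s=(s_j)_{j\in J}$ of elements of $\sT$ with $s_j=\tm$ for $j>n$. We
order states componentwise, and put $\Phi(s)=\{i\mid s_i=\tf\}$. Let
$\Lambda_j(s)$ be the $\Q$-vector space of functions on $\C^n$ spanned by $1$
and by the $z_i$, $i\in\Phi(s)$, such that
\begin{gather*}
i<j\quad\text{if }s_j=\tf,\qquad\qquad
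\ell(i)\le\ell(j)\quad\text{if }s_j\ne\tf .
\end{gather*}

\begin{defn}\label{gamma}
The group $\Gamma_s$ consists of the automorphisms $z\mapsto z'$ of $\C^J$ of
the form
\begin{align*}
z_j'&=\ee(\lambda_j)\,z_j & &\text{if }s_j=\tm,\\
z_j'&=z_j+\lambda_j & &\text{if }s_j=\ttr,\\
z_j'&=2^{\nu_j}z_j+\lambda_j & &\text{if }s_j=\ta\text{ or }\tf,\\
z_j'&=2^{\nu_j}z_j & &\text{if }s_j=\td,
\end{align*}
with $\lambda_j\in\Lambda_j(s)$ and $\nu_j\in\Z$. We put $\nu_j=0$ in the first
two cases.
\end{defn}

This is a countable group, since the triangular substitutions in the free
coordinates preserve each $\Lambda_j(s)$. For $s\le s'$, let
$\varphi_{s's}:\C^J\to\C^J$ replace $z_j$ by $\ee(z_j)$ when
$(s_j,s'_j)=(\ttr,\tm)$, and leave the other coordinates alone. As
$\Phi(s)\subset\Phi(s')$, keeping the same $\lambda_j$ and $\nu_j$ defines a
homomorphism $\Gamma_s\to\Gamma_{s'}$. It is the only one for which
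$\varphi_{s's}$ is equivariant.

\begin{defn}
The category $\sC$ has the states as objects. There are morphisms from $s$ to
$s'$ only if $s\le s'$, and they are the maps $\gamma\circ\varphi_{s's}$ with
$\gamma\in\Gamma_{s'}$. For such a morphism $g:z\mapsto z'$ we put
$$u_j(g)=\partial z_j'/\partial z_j,\qquad \nu_j(g)=\nu_j(\gamma).$$
\end{defn}

Each morphism induces a local biholomorphism $\C^n\to\C^n$, which we also
call $g$. It preserves the standard flag: $z'_1,\ldots,z'_{m_p}$ depend only on
$z_1,\ldots,z_{m_p}$. The function $u_j(g)$ is invertible, and depends only on
$z_1,\ldots,z_{m_{\ell(j)}}$. The integer $\nu_j$ is additive under
composition, and
\begin{gather}\label{const}
u_j(g)=2^{\nu_j(g)}\quad\text{if }s'_j\ne\tm,\qquad\qquad
\nu_j(g)=0\quad\text{if }s'_j=\tm .
\end{gather}

\begin{lem}\label{diag}
The $u_j$ are cocycles: $u_j(g'g)=(u_j(g')\circ g)\,u_j(g)$. The $p$-th diagonal
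block of the Jacobian on $\C^n$ is joined to
${\rm diag}(u_j)_{m_{p-1}<j\le m_p}$ by a family of cocycles depending
polynomially on a parameter.
\end{lem}
\begin{proof}
Put $w_j(s)=j$ if $s_j\in\{\td,\tf\}$, and $w_j(s)=n+1$ otherwise. Let
$g:s\to s'$ be a morphism, and suppose $\partial z'_j/\partial z_i\ne0$ with
$i\ne j$. Then $s'_i=\tf$, $s'_j\ne\td$, and $w_i(s')<w_j(s')$. Moreover these two
weights do not change when $s'$ is replaced by a larger state. Multiply the
$(j,i)$ entry of the Jacobian of $g$ by $t^{w_j(s')-w_i(s')}$. For a composite
$s\to s'\to s''$ and $t\ne0$, all three Jacobians get conjugated by the same
matrix ${\rm diag}(t^{w_j(s'')})$. So we obtain cocycles, which are polynomial in
$t$, have determinant independent of $t$, and are diagonal at $t=0$. The same
holds for their diagonal blocks.
\end{proof}

Let $K$ be the homotopy colimit of the functor which sends each object of
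$\sC$ to $\C^n$. It is the (fat) realization of the simplicial space whose
$q$-simplices are $\coprod\C^n$, the sum being over all chains of $q$
composable morphisms. The cocycles $u_j$ define line bundles $L_j$ on $K$, and
the $\nu_j$ define classes of degree one. We write
$$y_j=c_1(L_j)\in H^2(K,\Q),\qquad x_j=[\nu_j]\in H^1(K,\Q).$$
As $\C^n$ is contractible, $K\simeq B\sC$. The category $\sC$ is the Grothendieck
construction of the diagram $s\mapsto\Gamma_s$, so by \cite{Th}
\begin{gather}\label{hocolim}
K\simeq{\rm hocolim}_{s}\ B\Gamma_s .
\end{gather}

\begin{thm}\label{coh}
The monomials \eqref{basis} form a basis of $H^*(K,\Q)$.
\end{thm}
\begin{proof}
We first compute the cohomology of the groups. Let $V=\Q^m$, and let $V_\mu$,
$0\le\mu\le m$, be its quotient given by the first $\mu$ coordinates. Let
$B\subset GL(V)$ be the Borel subgroup which acts on all these quotients,
$\mathfrak u$ its nilradical, and $T$ its diagonal torus. Suppose given finitely
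many integers $\mu_j$ with $0\le\mu_j\le m$. We view the projection
$V\to V_{\mu_j}$ as an element $\omega_j\in V^*\otimes V_{\mu_j}$, of degree $2$ in
the exterior algebra
$$E=\wedge^\bullet\Big(V^*\oplus\bigoplus_jV_{\mu_j}\Big).$$

\begin{lem}\label{bwb}
One has $H^q(\mathfrak u,E)^T=0$ for $q>0$. The space $H^0(\mathfrak u,E)^T$ has as
basis the monomials $\omega^a$ such that
\begin{gather}\label{hall}
\sum_{\mu_j\le\mu}a_j\le\mu\qquad\text{for }0\le\mu\le m .
\end{gather}
\end{lem}
\begin{proof}[proof of lemma]
We use two facts from \cite{Bo} (see also \cite{We}, section 4.1). First, for a
finite dimensional $B$-module $E'$, the space $H^q(\mathfrak u,E')^T$ is the space of
$GL(V)$-invariants in the $q$-th cohomology of the associated bundle on
$GL(V)/B$. Second, let $\pi$ be the Grassmann bundle of rank $\mu$ quotients $\sQ$
of a vector bundle $\sQ'$, and $\lambda$ a partition with at most $\mu$ rows. Then
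the Schur functors satisfy $R\pi_*\mathbb S_\lambda\sQ=\mathbb S_\lambda\sQ'$.

The module $V_\mu$ corresponds to the tautological quotient $\sQ_\mu$ of $V$. So we
must find the multiplicity of $\wedge^bV$ in the cohomology of
$\bigotimes_j\wedge^{a_j}\sQ_{\mu_j}$. Push this bundle to a point by forgetting
successively $\sQ_1,\sQ_2,\ldots$. Forgetting $\sQ_\mu$ is the Grassmann bundle of
rank $\mu$ quotients of $\sQ_{\mu+1}$. Just before this step, the factors with
$\mu_j\le\mu$ have become a sum of nonzero bundles $\mathbb S_\lambda\sQ_\mu$. The
step replaces them by the $\mathbb S_\lambda\sQ_{\mu+1}$, with no higher direct
images. We then multiply by the factors with $\mu_j=\mu+1$, decompose by Pieri's
rule, and discard the partitions with more than $\mu+1$ rows. In Pieri's rule a
single column arises only from a single column, and then with multiplicity one.
Hence there is no higher cohomology, and $\wedge^bV$ occurs in $H^0$ exactly when
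$b=\sum a_j$ and \eqref{hall} holds, in which case it occurs once.

The element $\omega^a$ is $B$-invariant and lies in this component. Its expansion
in coordinates has one nonzero term for each family of disjoint subsets
$A_j\subset\{1,\ldots,\mu_j\}$ with $\#A_j=a_j$, and distinct families give distinct
basis vectors. Under \eqref{hall} such a family exists: choose the $A_j$ in order
of increasing $\mu_j$. Thus $\omega^a\ne0$.
\end{proof}

\begin{lem}\label{state}
Let $s$ be a state with no component equal to $\ttr$. Then $H^*(\Gamma_s,\Q)$ has as
basis the $y^ax_D$ such that $a$ is supported on $\{j\mid s_j=\tm\}$, the set $D$ is
contained in $\{j\mid s_j\ne\tm\}$, and
\begin{gather}\label{room}
|a|_p\le\#\{i\in\Phi(s)\mid i\le m_p\}\qquad\text{for all }p .
\end{gather}
\end{lem}
\begin{proof}[proof of lemma]
Write $\Gamma_s=\Gamma^0\rtimes A$, where $\Gamma^0$ is defined by the vanishing of all
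$\nu_j$, and $A$ is the free abelian group of dilations. The constant multipliers
$\ee(\Q)$ in the coordinates with $s_j=\tm$ form a central torsion subgroup of
$\Gamma^0$. Dividing by it does not change rational cohomology. The quotient is the
group of rational points of a unipotent group. Its Lie algebra $\mathfrak n$ is
spanned by the vector fields $\lambda\,\partial/\partial z_j$, for
$\lambda\in\Lambda_j(s)$ and $s_j\ne\td$, taken modulo the $\partial/\partial z_j$ with
$s_j=\tm$. Here the coordinates with $s_j=\tm$ have been replaced by their
logarithms. By Nomizu's theorem in its rational form (\cite{No}, \cite{Pi}),
$$H^*(\Gamma^0,\Q)=H^*(\mathfrak n,\Q),$$
compatibly with products, automorphisms and classes of central extensions.

The group $A$ acts diagonally on the cochains of $\mathfrak n$, so only their invariant
part contributes to the Hochschild--Serre spectral sequence. If $s_j=\ta$, the
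$j$-th dilation acts on $\Lambda_j(s)\,\partial/\partial z_j$ by one nontrivial
character of infinite order, and fixes the other generators. So invariant
cochains do not involve these vector fields. Now take $V=\Q^{\Phi(s)}$, and for
$s_j=\tm$ let $\mu_j$ be the number of $i\in\Phi(s)$ with $i\le m_{\ell(j)}$. The
remaining quotient of $\mathfrak n$ is
$$\mathfrak u\ltimes\Big(V\oplus\bigoplus_{s_j=\tm}V_{\mu_j}^*\Big),$$
where the ideal in parentheses is abelian. Therefore
$H^*(\Gamma^0,\Q)^A=H^*(\mathfrak u,E)^T$.

For $s_j=\tm$, the class $y_j$ is up to sign that of the central extension by $\Z$
obtained by choosing a logarithm $\lambda_j$ of $u_j=\ee(\lambda_j)$. Rationally this is
the extension of $\mathfrak n$ which restores $\partial/\partial z_j$. Since
$[\partial/\partial z_i,\,z_i\,\partial/\partial z_j]=\partial/\partial z_j$, its
cocycle is $\pm\omega_j$. The conditions \eqref{hall} and \eqref{room} are
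equivalent. So by lemma \ref{bwb} the $y^a$ satisfying \eqref{room} restrict to a
basis of $H^*(\Gamma^0,\Q)^A$. The spectral sequence, which has
$E_2=H^*(A,\Q)\otimes H^*(\Gamma^0,\Q)^A$, thus degenerates. Finally $H^*(A,\Q)$ is the
exterior algebra on the $x_j$ with $s_j\ne\tm$.
\end{proof}

For $0\le r\le n$ and $\sigma\subset\{1,\ldots,r\}$, let $K(\sigma,r)$ be the part of
\eqref{hocolim} indexed by the states such that, for $j\le r$, one has $s_j=\tm$ if
and only if $j\in\sigma$. We prove by descending induction on $r$ that
$H^*(K(\sigma,r),\Q)$ has as basis the $y^ax_D$ such that
\begin{gather}\label{claim}
y^a\prod_{j\in\sigma}y_j\notin\tilde I,\qquad D\cap\sigma=\emptyset,\\
a_j=0\quad\text{for }j\in D\cup(\{1,\ldots,r\}\setminus\sigma).\notag
\end{gather}
The case $r=0$ is the theorem.

Let $r=n$. Each component $s_j$, $j\le n$, $j\notin\sigma$, ranges over
$\ttr\to\ta\leftarrow\td\to\tf$. The arrow $\ttr\to\ta$ contributes a mapping
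cylinder with a free end. Collapsing these cylinders, we may omit all states
containing $\ttr$. By lemma \ref{state}, changing one component of such a state from
$\td$ to $\ta$ induces an isomorphism on rational cohomology. So, one index at a
time, we may replace the double mapping cylinder over
$\ta\leftarrow\td\to\tf$ by its end $\tf$. We are left with the single state for
which $\Phi(s)=\{1,\ldots,n\}\setminus\sigma$. For it, lemma \ref{state} is the
assertion \eqref{claim}.

Let $r<n$ and $j=r+1$. Put
$$K'=K(\sigma,r),\qquad K''=K(\sigma,j),\qquad K_\tm=K(\sigma\cup\{j\},j),$$
and let $K_\ttr\subset K''$ be the part where $s_j=\ttr$. Then $K'$ is the union of
$K''$ and the mapping cylinder of $K_\ttr\to K_\tm$. On each group this last map is
the quotient by the central subgroup $\Z$ of integral translations of $z_j$, and the
homomorphisms of the diagram are the identity on this $\Z$. Hence
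$K_\ttr\to K_\tm$ is, up to homotopy, an oriented circle bundle.

By \eqref{const}, the transition functions of $L_j$ on $K''$ are positive
constants. This trivializes $L_j$ on $K''$, canonically up to homotopy, and lifts
$y_j$ to $H^2(K',K'')$. The lift is a Thom class, up to sign. Indeed, a fiber circle
is described by letting $z_j$ go from $0$ to $1$. Along it, the frame of $L_j$ coming
from $K''$ and the frame coming from the center of the disk differ by the derivative
of $\ee(z_j)$, which has winding number one. So we have a Gysin sequence
$$H^{*-2}(K_\tm,\Q)\to H^*(K',\Q)\to H^*(K'',\Q),$$
in which the first map sends the restriction of a class $c$ on $K'$ to $y_jc$. By
induction the second map is onto in all degrees, so the sequence is short exact. The
basis of $H^*(K'',\Q)$ gives the monomials \eqref{claim} with $a_j=0$. The basis of
$H^*(K_\tm,\Q)$, multiplied by $y_j$, gives those with $a_j>0$. This completes the
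induction.
\end{proof}

\section{The foliated manifold}\label{manifold}
We now pass from $K$ to a manifold. The construction is Haefliger's (\cite{Ha}). We
give the details, since the morphisms of $\sC$ are not invertible and we want a
complex structure.

Regard the nerve of $\sC$ as a semi-simplicial set, and let $\Sigma$ be its second
barycentric subdivision. This is a countable simplicial complex. Its vertices are
partially ordered by inclusion; the order is well founded, and total on each simplex.
The last vertex map gives a homotopy equivalence $\Sigma\to B\sC$. It assigns a state
$s(v)$ to each vertex $v$, and a morphism $g_{wv}:s(v)\to s(w)$ to each edge $v<w$, in
such a way that $g_{w'w}g_{wv}=g_{w'v}$ on triangles.

By theorem \ref{coh}, the rational homology of $\Sigma$ vanishes above degree $3n$. Let
$\Sigma'$ consist of the $3n$-skeleton together with a set of $(3n+1)$-simplices whose
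boundaries form a basis of the rational $3n$-boundaries. Then $\Sigma'\to\Sigma$ is an
isomorphism on rational homology. Being countable and finite dimensional, $\Sigma'$ is
homotopy equivalent to an open subset $U$ of some $\C^d$. Fix an equivalence
$U\to\Sigma'$.

\begin{lem}\label{graph}
There exist a complex manifold $Y$ with a homotopy equivalence $Y\to U$, a locally finite
open covering $(Y_v)$ of $Y$, with $Y_v$ lying over the open star of the vertex $v$, and
holomorphic submersions $z^v:Y_v\to\C^n$, such that
$$z^w=g_{wv}\circ z^v\quad\text{on }Y_v\cap Y_w,\qquad v<w .$$
\end{lem}
\begin{proof}
Choose a locally finite family of closed sets $C_v\subset U$, lying over the open stars,
whose interiors $U_v$ cover $U$. By induction on $v$ we construct germs along $C_v$ of
$C^\infty$ maps $f_v$ to $\C^n$, with $f_w=g_{wv}\circ f_v$ along $C_v\cap C_w$ for
$v<w$. Given the $f_v$ for $v<w$, this equation prescribes $f_w$ along the closed set
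$C_w\cap\bigcup_{v<w}C_v$. The prescriptions agree, by the cocycle relation, and they
extend to $C_w$ because the sheaf of $C^\infty$ functions is soft.

For $x\in U_v\cap U_w$ and $v>w$, let $g_{wv}$ denote the local inverse of $g_{vw}$ which
takes $f_v(x)$ to $f_w(x)$, and let $g_{vv}$ be the identity. The differentials of the
$g_{wv}$ at $f_v(x)$ define a $C^\infty$ vector bundle $N$ on $U$, with trivializations
$\iota_{v,x}:\C^n\to N_x$. Let $(\chi_w)$ be a partition of unity subordinate to $(U_w)$.
For $x\in U_v$ and $z$ close to $f_v(x)$, put
$$\psi_v(x,z)=\sum_w\chi_w(x)\,\iota_{w,x}\big(g_{wv}(z)-f_w(x)\big)\in N_x .$$
This vanishes at $z=f_v(x)$, where its differential in $z$ is $\iota_{v,x}$. So $\psi_v$ is
a diffeomorphism from a neighborhood of the graph of $f_v$ to a neighborhood of the zero
section over $U_v$. Moreover $\psi_w(x,g_{wv}z)=\psi_v(x,z)$ near the graph. Shrink the
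covering once more, and let $Y\subset N$ be a sufficiently thin open disk bundle, of
variable radius. The inverses $(x,z^v)$ of the $\psi_v$ are then charts on $Y$ with values
in $\C^d\times\C^n$. The changes of charts $(x,z)\mapsto(x,g_{wv}z)$ are holomorphic.
\end{proof}

\begin{proof}[Proof of theorem \ref{split}]
The $g_{wv}$ preserve the standard flag, so the $z^v$ define a flag on $Y$. The cocycle
$u_j(g_{wv})\circ z^v$ defines a line bundle $L_j$ of level $\ell(j)$. Property a) follows
from lemma \ref{diag}, since homotopic cocycles define isomorphic $C^\infty$ bundles.

Let $(\rho_v)$ be a partition of unity subordinate to $(Y_v)$. Let $\nabla_{j,v}$ be the
trivial connection of $L_j$ in its frame over $Y_v$, and put
$$\nabla_j=\sum_v\rho_v\nabla_{j,v},\qquad\qquad
\kappa_j|_{Y_v}=\sum_w\nu_j(g_{wv})\,d\rho_w ,$$
where $\nu_j(g_{wv})=-\nu_j(g_{vw})$ for $w<v$. The connection $\nabla_j$ is adapted. The
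form $\kappa_j$ is well defined and closed, and represents the class of the cocycle $\nu_j$
up to sign. By \eqref{const}, the $\nabla_{j,v}$ with $s(v)_j\ne\tm$ agree on overlaps. So
the curvature of $\nabla_j$ is supported in the union of the $Y_v$ with $s(v)_j=\tm$. For
such a $v$, the larger end of every edge containing $v$ has $j$-th component $\tm$, because
$\tm$ is maximal in $\sT$. Hence $\kappa_j=0$ on $Y_v$, again by \eqref{const}. This shows
$\kappa_j\wedge c_1(L_j,\nabla_j)=0$. Together with \eqref{bott}, it gives the homomorphism
$R\to\sA^\bullet(Y)$.

Finally we map $Y$ to $K$. If $v_0<\ldots<v_q$ are the vertices with $\rho_v\ne0$ at a given
point, we send it to the point with coordinates $(\rho_{v_0},\ldots,\rho_{v_q};z^{v_0})$
over the chain $s(v_0)\to\ldots\to s(v_q)$. The composite $Y\to K\to B\sC$ is homotopic to
$Y\to U\to\Sigma'\to B\sC$. So $Y\to K$ is an isomorphism on rational homology. It pulls
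back $L_j$ to $L_j$ and $x_j$ to $\pm[\kappa_j]$. Property b) now follows from theorem
\ref{coh}.
\end{proof}

By proposition \ref{reduce}, this also completes the proof of theorem \ref{main}.

\subsection{Complete flags}
Take $m_p=p$ and the $H_p$ trivial. Then $S=\C[y_1,\ldots,y_n]$ and
$I=\sum_p(y_1,\ldots,y_p)^{p+1}$. The minimal generators of $I$ with last variable $y_p$ are
the $y^a$ of degree $p+1$ in $y_1,\ldots,y_p$ such that $a_1+\ldots+a_i\le i$ for $i<p$.
Their number is the $p$-th Catalan number. The ideal is stable, so by the resolution of
Eliahou and Kervaire (\cite{EK}) each of them contributes $2^{p-1}$ to the dimension of
$H^*(W)={\rm Tor}^S(S/I,\C)$. This count also appears in \cite{Kh}. We conclude:

\begin{cor}
There is a complete flag of holomorphic foliations of codimensions $1,\ldots,n$, with
trivialized normal bundles, whose characteristic classes of positive degree span a space of
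dimension
$$\sum_{p=1}^n\frac{2^{p-1}}{p+1}\binom{2p}{p}.$$
\end{cor}

For $n=2$ these are the five classes
$$h_1y_1,\qquad h_2y_1y_2,\quad h_2y_2^2,\qquad h_1h_2y_1y_2,\quad h_1h_2y_2^2 .$$

\subsection{Real foliations}
Let $s$ be the state with $s_1=\ldots=s_n=\tf$. The group $\Gamma_s$ preserves
$\R^n\subset\C^n$, and on $\R^n$ the cocycles $u_j$, $j>n$, are unitary. By lemma \ref{state},
its cohomology is the truncation of $\C[y_j,\ j>n]$ by \eqref{trunc}, tensored with
$\wedge(x_1,\ldots,x_n)$. Use this single group in place of $\sC$, and $\R^n$ in place of
$\C^n$. Lemma \ref{graph} and the proof of proposition \ref{reduce}, with
$G=H_1\times\ldots\times H_k$, then give a real analytic flag of real codimensions $m_p$ on
which the classes of the bundles $P_p$ alone are independent.

We do not obtain the corresponding statement for the normal bundles of real flags. The Thom
class in the proof of theorem \ref{coh} comes from the loop around the origin in $\C$, and we
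have no substitute for it over $\R$.

\bibliographystyle{plain}
\renewcommand\refname{References}
\end{document}
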